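# Mobile three-dimensional solitary waves in a shaken optical lattice: persistence beyond all orders in the full Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quartic dispersion induced by lattice shaking has been proposed as a way to stabilize three-dimensional matter waves. That proposal rests on an envelope equation, which omits the resonant decay channels of the driven lattice. We prove that the waves survive in the continuum Gross-Pitaevskii equation, with all bands and all harmonics of the drive retained. For almost every lattice depth, an explicit shaking frequency, and most velocities in a three-dimensional range, the wave keeps its shape and velocity for a time longer than any given power of the inverse shaking amplitude. Its width and atom number diverge as the shaking is weakened.

## 1. Introduction

A three-dimensional (3D) condensate that holds itself together and also moves freely is difficult to obtain. Static lattices support stable 3D solitary waves [1], but tend to pin them. Spin-orbit coupling gives metastable or stable waves, found variationally and numerically [2], but needs several components. Quantum droplets [3] rely on corrections to the mean field. Olshanii *et al.* [4] proposed to use instead the hybridization of two bands by shaking [5], which can make the dispersion quartic (see also [6]). They showed that the resulting envelope equation meets the Vakhitov-Kolokolov criterion.

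This does not settle the fate of the wave in the lattice. A driven system has no conserved energy, and shaken condensates can decay by emitting pairs of atoms into other Floquet states [7]. The closest rigorous results do not cover this situation. Envelope equations in static lattices are justified on their own natural time scale [8]. The results of [9] for driven continuum lattices concern linear waves. The stability of Floquet solitons has been studied numerically in discrete models [10]. Bernier and Faou [11] control moving waves in the undriven 1D discrete equation, for a time that is a fixed power of the width.

Here we treat the equation of the shaken lattice itself, and show that moving 3D waves persist beyond every power of the envelope time scale. The main step is to prove that, for most velocities, radiation in all the other Floquet states leaves the wave before it can be amplified.

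## 2. Quartic dispersion and moving envelopes

We begin with the envelopes. This section is standard [12], and stabilization by fourth-order dispersion is well known [13]. Given $\eta,g_0>0$ and a velocity $u\in\mathbb R^3$, let $K=-i\nabla_X$ and

$$
E_u(A)=\Big\langle A,\Big(\eta\sum_jK_j^4+u\cdot K\Big)A\Big\rangle-\frac{g_0}2\|A\|_{L^4}^4,\qquad F_u(A)=E_u(A)+\frac16\|A\|^{12}.
$$

Unlabeled norms of functions are $L^2$ norms. The last term only selects the mass: a minimizer of $F_u$ minimizes $E_u$ at its own mass, and solves

$$
\eta\sum_j\partial_j^4A-iu\cdot\nabla A+\|A\|^{10}A=g_0|A|^2A. \tag{1}
$$

Since $\|A\|_{L^4}^4\lesssim\|\Delta A\|^{3/2}\|A\|^{5/2}$, the functional $F_u$ is coercive on $H^2$. Real trial functions of small mass $N$ and width $\sim1/N$ have $E_u\le-cN^5$. Hence $\inf F_u\le-c_1<0$, independently of $u$.

Without its $L^4$ term, $F_u$ is at least $\min_N(N^6/6-C|u|^{4/3}N)$. Fix $u_0>0$ so that this exceeds $-c_1/2$ for $u\in[-u_0,u_0]^3$. A minimizing sequence $A_n$ then has $L^4$ norm bounded below. By Lions' lemma, a translated subsequence converges weakly to some $A\ne0$.

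Let $N=\lim\|A_n\|^2$, and let $I$ be the infimum of $E_u$ at mass $N$, so that $E_u(A_n)\to I$. Rescaling the amplitude of any $f$ of mass $N'\le N$ gives

$$
E_u(f)\ge\frac{N'}NI+\frac{g_0}2\Big(\frac N{N'}-1\Big)\|f\|_{L^4}^4 .
$$

Apply this to $A$ and to $A_n-A$, and add the results using the Brezis-Lieb lemma. This forces $\|A\|^2=N$. Thus minimizing sequences are precompact in $H^2$ up to translations. We will need neither uniqueness nor nondegeneracy of the minimizers.

## 3. Obtaining the quartic dispersion by weak shaking

Take the lattice period to be $2\pi$, set $\hbar$ and twice the atomic mass equal to one, and absorb the repulsive coupling constant into $\psi$. The system of [4] is

$$
i\partial_t\psi=H(t)\psi+|\psi|^2\psi,\qquad H=\sum_{j=1}^3h_j,\qquad h=p^2+W\cos(x-\xi\cos\omega t). \tag{2}
$$

Our main conclusion about it is Eq. (8) below.

Let $E_n(k)$ and $\varphi_n(k;y)$, with $n\ge0$ and $|k|\le\frac12$, be the 1D bands and periodic Bloch functions at $\xi=0$. All tori carry normalized measure. We use classical facts about the Mathieu equation [14]. All gaps are open, $\varphi_0(0;y)$ is positive, and $\varphi_1(0;y)$ is odd and can be taken positive on $(0,\pi)$. Therefore

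$$
\alpha=\tfrac12E_0''(0),\qquad\beta=-\tfrac12E_1''(0),\qquad b=\tfrac W2\langle\varphi_0(0),\sin y\,\varphi_1(0)\rangle
$$

are positive. With $\omega_0=E_1(0)-E_0(0)$, we choose

$$
\omega=\omega_0-D\xi,\qquad D=\frac{b(\beta-\alpha)}{\sqrt{\alpha\beta}}. \tag{3}
$$

The two resonant bands lead to the matrix

$$
\mathfrak m(k)=\begin{pmatrix}\alpha k^2&b\xi\\ b\xi&D\xi-\beta k^2\end{pmatrix},
$$

whose eigenvalues satisfy $e_+-e_-\gtrsim\xi+k^2$. Its lower eigenvector at $k=0$ is proportional to $(\sqrt\beta,-\sqrt\alpha)$. Second-order perturbation theory in $k^2$ gives

$$
e_-(k)=e_-(0)-\eta\frac{k^4}\xi+O\Big(\frac{k^6}{\xi^2}\Big),\qquad\eta=\frac{(\alpha\beta)^{3/2}}{b(\alpha+\beta)}. \tag{4}
$$

The corresponding 3D quasi-energy, carrier wave and coupling constant are

$$
E_*=3E_0(0)+3e_-(0),\qquad B(y,\theta)=\prod_{j=1}^3\frac{\sqrt\beta\,\varphi_0(0;y_j)-\sqrt\alpha\,\varphi_1(0;y_j)e^{-i\theta}}{\sqrt{\alpha+\beta}},\qquad g_0=\int_{\mathbb T^4}|B|^4 .
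$$

Observe that $E_*$ does not border a gap. The equation $e_+(k_1)+e_-(k_2)+e_-(k_3)=3e_-(0)$ has a whole surface of solutions, so emission of pairs $(k,-k)$ is resonant even in the two-band model.

We exclude only accidental resonances at the band edges. Call $W>0$ *nonresonant* if $\alpha\neq\beta$ and, for some $c>0$,

$$
\Big|\sum_{j=1}^3E_{n_j}(0)-3E_0(0)-m\omega_0\Big|\ge\frac c{1+m^2}, \tag{5}
$$

$$
|E_n(k)-E_{n'}(k)-m\omega_0|\ge\frac c{m^2}\qquad(k=0,\tfrac12;\ m\ne0). \tag{6}
$$

Here $m$ is an integer, and the intended resonances are exempt. In (5) these are $n_j\in\{0,1\}$, $m=\sum n_j$. In (6) they are $k=0$, $\{n,n'\}=\{0,1\}$, $m=n-n'$.

*Almost every $W$ is nonresonant.* All the expressions involved are analytic in $W>0$, and we first check that none vanishes identically. For deep lattices [14],

$$
E_n(k)-E_0(0)=n\sqrt{2W}-n(n+1)/8+o(1).
$$

Identical vanishing in (5) would thus require $\sum n_j=m$ and $\sum n_j(n_j-1)=0$. In (6) it would require $m=n-n'$ and $n+n'=1$, and this case fails at $k=\frac12$ because $E_1(\frac12)-E_0(\frac12)<\omega_0$. Also $\alpha\to1$ and $\beta\to\infty$ as $W\to0$.

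Now restrict $W$ to a compact interval on which $d\omega_0/dW\ne0$. The levels are within $W$ of the free ones, and the gap lengths tend to zero. So for each $m$ only $O(1+|m|^{3/2})$ expressions can be small. Since $|\partial_WE_n|\le1$, their slopes are $\gtrsim|m|$ for large $|m|$. The set where one of them is below $m^{-2}$ in modulus has measure $O(|m|^{-3/2})$, and the Borel-Cantelli lemma completes the argument.

Fix $\frac12<\sigma<\frac23$. The inverse width, the nonlinear rate and the unit of velocity will be

$$
\varepsilon=\xi^\sigma,\qquad\nu=\varepsilon^4/\xi,\qquad V=\nu/\varepsilon .
$$

We write $O(\xi^\infty)$ for a quantity that is $O(\xi^n)$ for every $n$.

**Theorem.** *Let $W$ be nonresonant and let $\omega$ be given by (3). There is $\kappa>0$ such that, for small $\xi$ and every $u\in[-u_0,u_0]^3$, there is a wave*

$$
\psi_u(x,t)=\sqrt\nu\,e^{-i(E_*+\nu\lambda)t}\,\Phi\big(\varepsilon(x-vt),x,\omega t\big),\qquad v=Vu,\quad\lambda=\|\Phi\|^{10}, \tag{7}
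$$

*with the following properties.*

*(a) The profile $\Phi$ is bounded in every $H^s(\mathbb R^3\times\mathbb T^4)$, uniformly as $\xi\to0$. If $\xi_n\to0$ and $u_n\to u$, then a subsequence of the profiles, translated in $X$, converges in every $H^s$ to $A(X)B(y,\theta)$, where $A$ minimizes $F_u$.*

*(b) Fix any $M\ge2$ and put $T=\xi^{-M}$. Let $\xi$ be sufficiently small, and let $u$ lie outside an exceptional set of measure $O(\xi^\kappa)$. Then every solution of (2) with $\delta:=\|\psi(0)-\psi_u(0)\|_{H^1}\le T^{-11}$ satisfies*

$$
\sup_{0\le t\le T}\|\psi(t)-\psi_u(t)\|_{H^1(\mathbb R^3)}\le CT^5\delta+O(\xi^\infty). \tag{8}
$$

The proof occupies Sections 4–6. Implicit constants may depend on $W$, $\sigma$, $M$ and Sobolev indices.

The range of $\sigma$ makes both $\rho=\varepsilon/\sqrt\xi$ and $\xi/V$ positive powers of $\xi$. Note that $V=\varepsilon\rho^2$ and $\nu=\varepsilon^2\rho^2=\xi\rho^4$. We use a cutoff $R=\lceil\xi^{-\kappa}\rceil$. In expressions $R^C$ the exponent is always an absolute constant. We take $\kappa$ so small that $R^C\rho$ and $R^C\xi/V$ are still positive powers of $\xi$, for the finitely many such exponents that occur.

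## 4. Constructing the wave with all bands retained

### The profile

On $\mathbb T^4$ introduce the Floquet operator

$$
\mathcal K(k)=(k-i\nabla_y)^2+W\sum_j\cos(y_j-\xi\cos\theta)-i\omega\partial_\theta-E_*,
$$

and set $\mathcal A=u\cdot K-\nu^{-1}\mathcal K(\varepsilon K)$. The function (7) solves (2) if

$$
(\mathcal A+\lambda)\Phi=|\Phi|^2\Phi. \tag{9}
$$

Let $\mathcal K_0$ be $\mathcal K$ with the potential unshaken. Its eigenfunctions are $e^{-im\theta}\prod_j\varphi_{n_j}$. Let $\Gamma$ project onto $|K|\le R^5$, $|m|\le R^5$ and $\sum_jE_{n_j}(\varepsilon K_j)\le R^{10}$. Put $\mathcal A_\Gamma=\Gamma\mathcal A\Gamma$, and write $\|\cdot\|_s$ for the $H^s$ norm.

That norm is uniformly equivalent to the one given by the weight $(1+3W+K^2+m^2+\sum E_{n_j})^{s/2}$, which commutes with $\Gamma$ and $\mathcal K_0$. Hence

$$
\|\Gamma Z\|_{L^\infty}\lesssim R^C\|Z\|,\qquad\|(1-\Gamma)Z\|_s\lesssim R^{-5l}\|Z\|_{s+l}. \tag{10}
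$$

In the range of $\Gamma$, eight levels of $\mathcal K_0$ are $O(\xi)$. By (5), all the others have modulus $\gtrsim R^{-10}$. Since $\mathcal K-\mathcal K_0=O(\xi)$, degenerate perturbation theory gives eight eigenvalues

$$
\sum_j\big[e_\pm(\varepsilon K_j)-e_-(0)\big]+O(R^C\xi\varepsilon),
$$

with the three signs chosen independently. The error is $o(\nu)$. By (4), $\mathcal A_\Gamma$ therefore has, at each $K$, one *slow* eigenvalue

$$
\eta\sum_jK_j^4+u\cdot K+o(1),
$$

whose eigenvector is $B+O(R^C\rho^2)$ in $L^\infty$. All other eigenvalues are *fast*, with modulus $\gtrsim\rho^{-4}$.

Split the range of $\Gamma$ accordingly into $\mathsf S\oplus\mathsf F$, and identify $\mathsf S$ with the band-limited envelopes $A(X)$. Consider

$$
\mathcal F(\Phi)=\langle\Phi,\mathcal A_\Gamma\Phi\rangle-\tfrac12\|\Phi\|_{L^4}^4+\tfrac16\|\Phi\|^{12}.
$$

Let $A$ lie in a large fixed ball of $\mathsf S$. By (10) and the contraction principle, the fast component of the Euler-Lagrange equation has a unique small solution $z(A)=O(R^C\rho^4)$. The reduced functional $\mathcal F(A\oplus z(A))$ equals $F_u(A)+o(1)$, uniformly on the ball. Its first three derivatives are $O(R^C)$.

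Choose $A$ at which this functional is within $e^{-1/\xi}$ of its infimum, and set $\Phi=A\oplus z(A)$. By coercivity, $A$ is bounded in $H^2$ and stays away from the boundary of the ball. In particular $\Phi$ is bounded in $L^\infty$. Taylor's formula shows that

$$
\text{the reduced gradient is }O(\xi^\infty),\qquad\text{the reduced Hessian is}\ \ge-O(\xi^\infty). \tag{11}
$$

To remove the cutoff we use the following estimate, valid for $Z=\Gamma Z$, $s\ge4$ and small $\xi$:

$$
\|Z\|_s\lesssim\|Z\|+\|\mathcal A_\Gamma Z\|_{s-4}+R^{10}\nu\|\mathcal A_\Gamma Z\|_s. \tag{12}
$$

Indeed, $|\mathcal A_\Gamma|\ge c|K|^4-C$ controls the $X$-derivatives, and hence the $H^s$ norm of the part of $Z$ on the eight resonant states. For the remaining part, invert $\mathcal K_0$ in

$$
\mathcal K_0Z=-\nu\mathcal A_\Gamma Z+\nu\,u\cdot KZ-\Gamma(\mathcal K-\mathcal K_0)Z .
$$

This costs a factor $R^{10}$. The last two terms contribute $O(R^C\xi)\|Z\|_s$ and are absorbed.

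We have $\||\Phi|^2\Phi\|_s\lesssim\|\Phi\|_{L^\infty}^2\|\Phi\|_s$, so (11) and (12) bound all Sobolev norms of $\Phi$ by induction. By (10), Eq. (9) then holds up to $O(\xi^\infty)$ in every $H^s$. The chosen envelopes form minimizing sequences, so Section 2 and interpolation prove part (a).

### Small oscillations about the profile

On the direct sum of the range of $\Gamma$ and its complex conjugate, let $\mathcal L$ be the compression of

$$
\begin{pmatrix}\mathcal A+\lambda-2|\Phi|^2&-\Phi^2\\-\bar\Phi^2&\bar{\mathcal A}+\lambda-2|\Phi|^2\end{pmatrix}, \tag{13}
$$

and let $\Sigma=\mathrm{diag}(1,-1)$. We claim that for $|\zeta|\le R^{10}$ and $\xi^M\le a:=\operatorname{Im}\zeta\lesssim1$,

$$
\|(\mathcal L-\zeta\Sigma)^{-1}\|\lesssim R^Ca^{-3}. \tag{14}
$$

Suppose $(\mathcal L-\zeta\Sigma)Z=f$. The phase mode $\mathsf n=(\Phi,-\bar\Phi)$ satisfies $\mathcal L\mathsf n=O(\xi^\infty)$. Pairing the equation with it gives

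$$
|\langle\Sigma\mathsf n,Z\rangle|\lesssim a^{-1}\|f\|+O(\xi^\infty)\|Z\|=:q .
$$

The complexified half-Hessian of $\mathcal F$ is $\mathcal L'=\mathcal L+5\|\Phi\|^8|\Sigma\mathsf n\rangle\langle\Sigma\mathsf n|$. Therefore $(\mathcal L'-\zeta\Sigma)Z=O(q)$.

Eliminating the fast component, we find $\|Z_{\mathsf F}\|\lesssim\|Z_{\mathsf S}\|+q$ and

$$
\big[\mathcal S-\zeta(\Sigma+\mathcal N(\zeta))\big]Z_{\mathsf S}=O(q). \tag{15}
$$

Here $\mathcal S$ is the Schur complement of $\mathcal L'$, that is, the reduced half-Hessian. By (11), $-O(\xi^\infty)\le\mathcal S\le R^C$. The remaining operator is

$$
\mathcal N(\zeta)=\mathcal L'_{\mathsf{SF}}(\mathcal L'_{\mathsf{FF}}-\zeta\Sigma)^{-1}\Sigma\,(\mathcal L'_{\mathsf{FF}})^{-1}\mathcal L'_{\mathsf{FS}}.
$$

It is self-adjoint for real $\zeta$, and both it and its derivative are $O(R^C\rho^4)$. Hence $\operatorname{Im}(\zeta\mathcal N)=O(aR^C\rho^4)$.

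Divide (15) by $\zeta$, pair with $Z_{\mathsf S}$, and take the imaginary part:

$$
|\langle Z_{\mathsf S},\mathcal SZ_{\mathsf S}\rangle|\lesssim R^C\rho^4|\zeta|^2\|Z_{\mathsf S}\|^2+a^{-1}|\zeta|\,q\,\|Z_{\mathsf S}\|.
$$

On the other hand, (15) and the bounds on $\mathcal S$ give

$$
|\zeta|^2\|Z_{\mathsf S}\|^2\lesssim\|\mathcal SZ_{\mathsf S}\|^2+q^2\lesssim R^C|\langle Z_{\mathsf S},\mathcal SZ_{\mathsf S}\rangle|+q^2+O(\xi^\infty)\|Z_{\mathsf S}\|^2 .
$$

Together these yield $\|Z\|\lesssim R^Ca^{-2}q$. The same argument applies to the adjoint, which proves (14).

## 5. Escape of radiation from a moving wave

Equation (14) concerns only quasi-momenta and quasi-energies close to those of the wave. We now control all the others. Throughout this section $\gamma=\xi^M$ and $\ell=\log(1/\gamma)$.

### Separating the high momenta

We use a standard 1D normal form [15]. For any fixed $J$ there is a unitary pseudodifferential operator $\mathcal U(t)$ of order zero, periodic in $x$ and $t$, such that

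$$
\mathcal U^*(h-i\partial_t)\mathcal U=p^2+f(p)+r(t)-i\partial_t .
$$

Here $f$ is a real symbol of order $0$, $r$ has order $-J$, and all bounds are uniform in $\xi$.

To see this, split the Weyl symbol of a remainder of order $-j$ as $r_0(p)+r_1(p,t)+r_2(x,p,t)$. The term $r_1$ has zero mean in $t$, and $r_2$ has zero mean in $x$. Conjugate by $e^{iS}$, where $S$ has symbol $-\partial_x^{-1}r_2/2p$, cut off near $p=0$. This removes $r_2$ up to order $-j-1$. Conjugation by $\exp(-i\partial_t^{-1}r_1)$ removes $r_1$, and $r_0$ is added to $f$.

Define $\tilde h$ by replacing $r$ with $1_{|p|\le R}\,r\,1_{|p|\le R}$. Choose $J$ so that

$$
\|\tilde h-h\|\lesssim R^{-J}\le\gamma^5. \tag{16}
$$

The projection $Q=\mathcal U1_{|p|>R}\,\mathcal U^*$ commutes with $\tilde h-i\partial_t$.

On $0<k<\frac12$, the complementary block is a $2R\times2R$ periodic system that is smooth in $k$. Negative $k$ is treated identically. The quasi-energies of this block form $2R$ continuous branches $\mathcal E(k)=O(R)$. By first-order perturbation theory [16] they are Lipschitz, and almost everywhere

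$$
\mathcal E'(k)=\langle U,2(k-i\partial_y)U\rangle+O(R^{-J}) \tag{17}
$$

for some normalized Floquet state $U(y,\theta)$ of quasi-energy $\mathcal E$. Differentiating the finite system shows that the derivatives of $U$ of order $s$ are $O(R^{2s})$ in $L^2_y$, uniformly in $\theta$.

### Group velocities of the low branches

We show that the points of these branches fall into four classes.

- *Target:* a single branch, the lower hybrid, on $|k|\le R^2\varepsilon$. There $\mathcal E=E_*/3+O(R^8\nu)$ modulo $\omega$.
- *Shoulder:* the same branch on $R^2\varepsilon<|k|\le R^{-10}$. It is monotone on each side, with $|\mathcal E'|\gtrsim R^6V$.
- *Ballistic:* $O(R^C)$ intervals of monotonicity, with $|\mathcal E'|\gtrsim\varepsilon\rho$.
- *Uncontrolled:* a remainder of total measure $O(R^C\varepsilon\rho)$.

Let $k_e=\min(k,\frac12-k)$, and let $g_n$ be the least of $1$ and $|E_{n\pm1}(k)-E_n(k)|$. The Hill discriminant satisfies $\Delta(E_n(k))=2\cos2\pi k$. Its first two derivatives are bounded on $[-W,\infty)$, and each gap contains a critical point at which $|\Delta|\ge2$ [14]. Taylor expansion at that point gives $|\Delta'(E_n)|\lesssim g_n$ and $k_e^2\lesssim g_n^2$. Consequently

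$$
(-1)^nE_n'\gtrsim k_e/g_n,\qquad g_n\gtrsim k_e,\qquad E_{n+2}-E_n\gtrsim1. \tag{18}
$$

The last bound holds because $\Delta$ changes by $4$ across a band. We also have $|E_n'|\lesssim n+1$.

Expand $U$ in the states $|n,m\rangle=\varphi_ne^{-im\theta}$, whose levels are $E_n-m\omega$. By the smoothness of $U$, we may discard all states except those with $n,|m|\le R^3$, with error $O(\xi^\infty)$. Let $U_d$ be the part of $U$ on retained levels within $d\le1$ of $\mathcal E$. The shaking is a perturbation of norm $O(\xi)$, so

$$
\|U-U_d\|\lesssim\xi/d,\qquad\mathcal E'=\langle U_d,2(k-i\partial_y)U_d\rangle+O(R^3\xi/d). \tag{19}
$$

In particular, $\mathcal E$ is always within $O(\xi)$ of a retained level. There are three cases.

*Interior of the zone, $k_e\ge R^{-10}$.* Take $d=\varepsilon\rho$. Declare $k$ uncontrolled if two levels whose band indices have opposite parity are within $3d$. By (18) their difference is monotone with slope $\gtrsim R^{-10}$, so this removes $O(R^C)$ intervals of total length $O(R^Cd)$.

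On each remaining interval $U_d$ involves only one parity, which is constant by continuity. It also involves at most one $n$ for each $m$. The velocity operator preserves $m$, so (18) and (19) give $|\mathcal E'|\gtrsim R^{-10}$, with a fixed sign.

*Near the edges, $k_e<R^{-10}$, nonresonant levels.* Declare $k_e<\varepsilon\rho$ uncontrolled. By (6), levels with different $m$ are at least $3R^{-7}$ apart, except for the pairs $|0,m\rangle,|1,m+1\rangle$ near $k=0$. If $\mathcal E$ follows any other level $|n,m\rangle$, take $d=R^{-7}g_n/2$ in (19). This gives

$$
\mathcal E'=E_n'\,\big[1+O(R^{10}\xi/k_e)\big],
$$

so the branch is ballistic for $k_e\ge\varepsilon\rho$.

*The resonant pair, $k<R^{-10}$.* After a shift of $\mathcal E$ by a multiple of $\omega$, we have $U=c_0|0,0\rangle+c_1|1,1\rangle+O(R^7\xi)$. Projecting the eigenvalue equation onto these two states gives

$$
\big[\mathfrak m(k)+E_0(0)-\mathcal E\big]c=O(R^7\xi^2+\xi k+k^4).
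$$

Dividing by the gap of $\mathfrak m$ shows that $c$ is close to one of its eigenvectors. By orthogonality there is at most one branch of each kind. Then (19) gives

$$
\mathcal E'=e_\pm'(k)+O(R^{10}\xi+k^3).
$$

As a function of $k^2/\xi$, the eigenvalue $e_-/\xi$ has negative second derivative, initial slope $0$ and limiting slope $-\beta$. Hence $-e_-'\gtrsim\min(k^3/\xi,k)$. Together with (4), this gives the target and the shoulder.

Likewise $e_+/\xi$ has positive second derivative, initial slope $\alpha-\beta\neq0$ and limiting slope $\alpha$. So $e_+'$ has at most one positive zero $k_*\asymp\sqrt\xi$, and $|e_+'|\gtrsim\operatorname{dist}(k,\{0,k_*\})$. We declare the $\varepsilon\rho$-neighborhoods of these zeros uncontrolled on this branch, and the rest of it is ballistic. The classification is complete.

### A local decay estimate

On $L^2(\mathbb R^3\times\mathbb R)$, let $\mathcal D=\sum_j\tilde h_j-i\partial_t-E_*-\nu\lambda$. Decompose functions into Floquet-Bloch waves $e^{i(k\cdot x-\Omega t)}U(x,\omega t)$. Let $P$ project onto the product of three target states, with $|\Omega-v\cdot k|\le R^9\nu$. It commutes with $\mathcal D$.

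Write $\chi_v=\chi(\varepsilon(x-vt))$. We prove that, outside a set of $u$ of measure $O(1/R)$,

$$
\big\|\chi_v\,|\mathcal D-i\gamma|^{-1/2}(1-P)\big\|^2\le o(1)\,\nu^{-1}\|\chi\|_{H^3}^2\qquad\text{for all }\chi. \tag{20}
$$

This is a smoothing estimate in the sense of Kato [17].

The tool is a bound of Birman-Solomyak type [18]. For a Fourier multiplier $G(k,\Omega)\ge0$ in $n=1$ or $3$ space dimensions,

$$
\|\chi_vG^{1/2}\|^2\lesssim\|\chi\|_{H^n}^2\,\sup_{\Omega,\,\mathsf C}\ \varepsilon^{-n}\int_{\mathsf C}G(k,\Omega+v\cdot k)\,dk, \tag{21}
$$

where $\mathsf C$ runs over cubes of side $\varepsilon$. To prove it, pass to the moving frame and Fourier transform in time. Split $\chi=\sum\chi_l$ into pieces with spectra in unit cubes, so that $\sum\|\chi_l\|\lesssim\|\chi\|_{H^n}$. For a fixed piece, estimate each cube $\mathsf C$ by the Hilbert-Schmidt norm. The spectra of the images of different cubes overlap boundedly.

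*High momenta.* Consider the range of $Q_1$; the other two directions are the same. Expand $\mathcal U_1=\sum e^{i(nx_1+m\omega t)}a_{nm}(p_1)$, where $\sum\sup|a_{nm}|\lesssim1$. This reduces the estimate to that for the normal form. Bound $|\chi|$ by $C\|\chi(X_1,\cdot)\|_{H^2(\mathbb R^2)}$, which is an $H^1$ function of $X_1$ alone.

In the frame moving along $x_1$, the operator $\tilde h_2+\tilde h_3-i\partial_t$ commutes with this weight and with $p_1$. By the spectral theorem it may be replaced by a number. The slope of $p^2+f(p)-v_1p$ has modulus comparable to $|p|$ for $|p|>R$. So (21) with $n=1$ gives $O(\ell/\varepsilon)=o(1/\nu)$.

*Low momenta.* On the range of $\prod_j(1-Q_j)-P$, the operator $|\mathcal D-i\gamma|^{-1}$ is at most its fiberwise norm. That norm is a periodic Fourier multiplier. By (21), it suffices to bound the sum, over triples of branches, of

$$
\varepsilon^{-3}\int_{\mathsf C}\frac{dk}{\gamma+\operatorname{dist}\big(\sum_j[\mathcal E_j(k_j)-v_jk_j]-\Omega,\ \omega\mathbb Z\big)}, \tag{22}
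$$

uniformly in $\Omega$, omitting the states in the range of $P$.

- If all three points are target points, the definition of $P$ bounds the contribution by $O(R^{-9}/\nu)$.
- If one point is on the shoulder, integrate first in its variable. The other two have $O(R^2)$ choices of branch, so the total is $O(R^2\ell/(\varepsilon R^6V))=O(R^{-4}\ell/\nu)$.
- If one point is ballistic, the same calculation gives $O(R^C\ell/(\varepsilon^2\rho))=O(R^C\ell\rho/\nu)$.

In the remaining case each point is target or uncontrolled, and at least one is uncontrolled. We know nothing about the dispersion on the uncontrolled set, so we average over the velocity. The idea is that of Kaufman's proof of the projection theorem [19].

For a subset $Y$ of a branch, define the Doppler-shifted density of states on $\mathbb R/\omega\mathbb Z$:

$$
n_Y(\Omega)=\gamma^{-1}\big|\{k\in Y:\operatorname{dist}(\mathcal E(k)-v_jk-\Omega,\omega\mathbb Z)\le\gamma\}\big| .
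$$

Then $\|n_Y\|_{L^1}=2|Y|$. Two points $k,k'$ contribute to $\|n_Y\|_{L^2}^2$ only for a fraction $O(\gamma/(V|k-k'|))$ of the velocities $|v_j|\le u_0V$. Therefore

$$
\operatorname{average}_{v_j}\|n_Y\|_{L^2}^2\lesssim\frac1\gamma\iint_{Y\times Y}\min\Big(1,\frac\gamma{V|k-k'|}\Big)dk\,dk'\lesssim\frac{|Y|\,\ell}V .
$$

Take $Y$ to be the union of the target and uncontrolled parts of a branch, so that $|Y|\lesssim R^2\varepsilon$. By Chebyshev's inequality, outside a set of $u$ of measure $O(1/R)$ we have $\|n_Y\|_{L^2}^2\le R^4\varepsilon\ell/V$ for all branches and all three directions. This defines the exceptional set of the theorem.

The kernel in (22) has $L^1$ norm $O(\ell)$ and is comparable to its averages on the scale $\gamma$. If $Y_1$ is the uncontrolled set, Young's inequality bounds the contribution by

$$
C\varepsilon^{-3}\ell\,\|n_{Y_1}\|_{L^1}\|n_{Y_2}\|_{L^2}\|n_{Y_3}\|_{L^2}\lesssim R^C\ell^2\rho/\nu .
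$$

There are $O(R^3)$ such terms. All contributions are thus $o(1/\nu)$, and (20) is proved. Since $|\mathcal D-i\gamma|^{-1}$ decreases with $\gamma$, Eq. (20) holds for every $\gamma\ge\xi^M$, with the same exceptional set.

## 6. Stability in the full equation

Put $\Psi=\sqrt\nu\,\Phi(\varepsilon(x-vt),x,\omega t)$ and $\mathcal D_0=H-i\partial_t-E_*-\nu\lambda$. After multiplication by $e^{-\gamma t}$, the linearized equation with a source reads

$$
(\mathcal D_0-i\gamma)w+2|\Psi|^2w+\Psi^2\bar w=F. \tag{23}
$$

We first show that every solution in $L^2(\mathbb R^4)$ obeys

$$
\|w\|\lesssim T^4\|F\|\qquad(\gamma\ge1/T). \tag{24}
$$

For $\gamma$ above a large multiple of $\nu$ this follows from a Neumann series, because $|\Psi|^2\lesssim\nu$. We may therefore assume $\gamma\lesssim\nu$.

*The part outside $P$.* Let $z=\bar\Psi w$ and $F'=F+(\mathcal D-\mathcal D_0)w$. Then

$$
z=\bar\Psi Pw+\bar\Psi(1-P)(\mathcal D-i\gamma)^{-1}\big[F'-\Psi(2z+\bar z)\big].
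$$

Expand $\Phi$ in a Fourier series on $\mathbb T^4$. By part (a), the $H^3$ norms of the coefficients have a bounded sum. So (20) gives $\|\bar\Psi(1-P)(\mathcal D-i\gamma)^{-1}\Psi\|=o(1)$, and hence $\|z\|\lesssim\|Pw\|+\gamma^{-1}\|F'\|$. Returning to (23) and using (16), we obtain

$$
\|w\|\lesssim\gamma^{-2}\|F\|+\gamma^{-1}\|Pw\|. \tag{25}
$$

*The part inside $P$.* We argue by duality. For a function $Z(X,\tau,y,\theta)$ define

$$
(\mathcal RZ)(x,t)=(\varepsilon^3\nu)^{1/2}Z\big(\varepsilon(x-vt),\nu t,x,\omega t\big).
$$

Fourier expansion on $\mathbb T^4$ gives $\|\mathcal RZ\|\lesssim\|Z\|_3$. Here and in the rest of this step, $\|\cdot\|_s$ includes the $L^2$ norm in $\tau$.

By the definition of $P$ and Plancherel's theorem, $Pw=\mathcal Rf$ with $\|f\|_s\lesssim R^{2s}\|Pw\|$. The function $f$ contains only frequencies $e^{-i\zeta_0\tau}$ with $|\zeta_0|\le R^9$.

Write (23) and its conjugate as $\mathcal B(w,\bar w)=(F,\bar F)$. At frequency $\zeta_0$, the chain rule gives

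$$
\mathcal B^*\mathcal R=-\nu\,\mathcal R\,(\mathcal L_{\rm full}-\zeta\Sigma),\qquad\zeta=-\zeta_0+i\gamma/\nu,
$$

where $\mathcal L_{\rm full}$ is the uncompressed operator (13). Solve $(\mathcal L-\zeta\Sigma)Z=-\nu^{-1}(\Gamma f,0)$ at each frequency. By (14) and (12),

$$
\|Z\|\lesssim\gamma^{-3}\|Pw\|,\qquad\|Z\|_s\lesssim R^9\|Z\|_{s-4}+\nu^{-1}\|f\|_s .
$$

Induction gives $\|Z\|_s\lesssim R^{3s}\gamma^{-3}\|Pw\|$. In fact (14) leaves a spare factor $R^C\nu^2$, so also $\|Z\|_4\lesssim\gamma^{-3}\|Pw\|$.

Each derivative costs at most $R^3$, while the cutoff in (10) gains $R^5$. All truncation errors are thus negligible:

$$
\mathcal B^*\mathcal RZ=(Pw,0)+O(\xi^\infty)\|Pw\|.
$$

Pairing with $(w,\bar w)$ yields $\|Pw\|\lesssim\gamma^{-3}\|F\|+O(\xi^\infty)\|w\|$. Together with (25), this proves (24).

*Causality.* For large $\gamma$, the operator in (23) has a retarded inverse. The uniform bound (24) lets us lower $\gamma$ to $1/T$ in finitely many steps, each by a Neumann series. Each step preserves retardation. So (24) applies to the initial-value problem with zero data.

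Nonzero data are handled by subtracting their free evolution, cut off to $0\le t\le1$. Thus, for the unweighted linearized equation on any $[0,t_1]\subset[0,T]$,

$$
\|w\|_{L^2_tL^2_x}+\|w\|_{L^\infty_tL^2_x}\lesssim T^4\big(\|w(0)\|+T^{1/2}\|F\|_{L^\infty_tL^2_x}\big). \tag{26}
$$

The second term on the left is estimated by integrating $\frac d{dt}\|w\|^2\lesssim\|w\|^2+\|F\|^2$.

*The nonlinear problem.* Equation (2) is globally well posed in $H^1$ by the standard theory [20]. Write $\psi=e^{-i(E_*+\nu\lambda)t}(\Psi+w)$. By Section 4, the residual $\mathcal D_0\Psi+|\Psi|^2\Psi$ is $O(\xi^\infty)$ in $L^\infty_tH^1_x$. Let $\delta_1$ be $\delta$ plus that norm.

Suppose $\mathsf b=\sup_{t\le t_1}\|w\|_{H^1}\le1$. By Sobolev's inequality, (26) applies with $\|F\|_{L^\infty_tL^2_x}\lesssim\delta_1+\mathsf b^2$. To recover the gradient, use the relative energy

$$
\mathcal H=\langle w,(H-E_*-\nu\lambda)w\rangle+\int\Big[\tfrac12|\Psi+w|^4-\tfrac12|\Psi|^4-2|\Psi|^2\operatorname{Re}(\bar\Psi w)\Big]dx .
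$$

Convexity gives $\mathcal H\ge\|\nabla w\|^2-C\|w\|^2$. Up to the residual, $\mathcal H$ is the Hamiltonian of $w$. Since $\partial_tH$, $\Psi$ and $\partial_t\Psi$ are bounded,

$$
|d\mathcal H/dt|\lesssim\|w\|^2+\mathsf b^3+\delta_1\mathsf b .
$$

Integrating and using (26), we find

$$
\mathsf b^2\lesssim T^9(\delta_1+\mathsf b^2)^2+T\mathsf b(\delta_1+\mathsf b^2),
$$

and so $\mathsf b\lesssim T^5(\delta_1+\mathsf b^2)$. Since $T^{10}\delta_1\to0$, continuity in $t_1$ gives $\mathsf b\lesssim T^5\delta_1$ up to $t_1=T$. This is (8), and the theorem is proved. ∎

## 7. Scales for an experimental realization

Equations (3) and (4) express the shaking frequency and the quartic coefficient through the two lowest static bands. As in [4], the dispersion is inverted and the interactions are repulsive. At fixed lattice depth and scattering length, the waves (7) have the following scales.

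| Quantity | Scale as $\xi\to0$ |
|---|---|
| Fraction of the Brillouin zone, per direction | $\xi^{\sigma}\to0$ |
| Number of atoms | $\nu/\varepsilon^3=\xi^{\sigma-1}\to\infty$ |
| Peak density and nonlinear rate | $\xi^{4\sigma-1}$ |
| Speed | $\xi^{3\sigma-1}$ |
| Lifetime, and distance traveled in units of the width | beyond any given power of $1/\xi$ |

The estimates in [4] were $10^3$ atoms and about $1/20$ of the zone. Within mean-field theory neither figure is a limit, although larger waves move more slowly. We have not computed how small $\xi$ must be, so the theorem does not certify the particular parameters of [4].

## 8. Conclusion and outlook

We have shown that a weakly shaken sinusoidal lattice carries moving 3D solitary waves for times beyond any given power of the inverse shaking amplitude. No band truncation, rotating-wave approximation or unverified spectral assumption enters the result. The channels for pair emission are open, but Eq. (20) shows that emitted waves escape before they are amplified.

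The result has three limitations. The admissible perturbations shrink as a power of the lifetime demanded. A small set of velocities is excluded, and we do not know whether it contains $u=0$. Finally, spontaneous collisions [7] lie outside the Gross-Pitaevskii equation and will set a separate limit in an experiment. Because the wave is embedded in the Floquet continuum, we expect its mean-field lifetime to be finite, and determining it remains open.
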